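\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bT}{\mathbf T}
\newcommand{\bO}{\mathbf O}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sL}{\mathscr L}
\newcommand{\qq}{\mathsf q}
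\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\large\texttt{RESONANCES, GAUSSIAN SHEAVES AND THE SHARP SUPREMUM BOUND
FOR HECKE EIGENFUNCTIONS IN ALL DIMENSIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
The supremum bound of Gurevich--Hadani and Kurlberg is extended from the
two-dimensional Hannay--Berry model to every dimension $2n$, every Hecke torus
and every realization. If the Hecke character avoids an explicit list of
resonances, the eigenfunction is bounded by $2^n(1+O(1/p))$ in all realizations
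at once. Resonances can cause polynomial growth, and we determine its largest
exponent in each realization. We also prove a Sato--Tate law, which gives the
asymptotic value of the supremum norm. For a generic map and realization the
group is $\SU(2^n)$ and the norm tends to $2^n$. The main tool is a vanishing
theorem for character sums with an arbitrary, possibly degenerate, quadratic
phase.
\end{abstract}

\tableofcontents

\section{Introduction}

The squared modulus of a stationary quantum state is a probability density. Two
of the first questions about this density are how large it gets and how its
values are distributed.

\subsection{Quantum chaos}
When the classical motion is chaotic, eigenfunctions are expected to have small
supremum norm. Dimension matters here. Iwaniec and Sarnak \cite{IS} conjectured
that on compact hyperbolic surfaces the norm grows more slowly than any power of
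the eigenvalue, while Rudnick and Sarnak \cite{RS} found power growth on
arithmetic three-manifolds. We study a model in which both kinds of behavior
occur and can be told apart.

\subsection{The Hannay--Berry model}
The model \cite{HB} quantizes a linear map $A\in\Sp(2n,\Z)$ of the
$2n$-dimensional torus. For $\hbar=1/p$, with $p$ an odd prime, the quantum map
is an operator of the Weil representation of $\Sp(2n,\F_p)$. The centralizer of
$A$ modulo $p$ is the \emph{Hecke torus}, and its joint eigenfunctions are the
\emph{Hecke eigenfunctions} \cite{KR1,Ke,GH3}. We scale them so that $|\Psi|^2$
has mean $1$. The trivial bound is then $\|\Psi\|_\infty\le p^{n/2}$.

\subsection{The Kurlberg--Rudnick conjectures}
Let $n=1$. The conjectures predict that $|\Psi|$ is bounded by $2$ and is
distributed like $|\Tr|$ on $\SU(2)$. Split primes were treated by Kurlberg and
Rudnick \cite{KR2}, using work of Katz \cite{K2}. The bound at inert primes is
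the main theorem of Gurevich and Hadani \cite{GH1}. It was proved independently
by Kurlberg \cite{Ku}, in the form $\|\Psi\|_\infty\le2/\sqrt{1+1/p}$. He also
showed that realizations in which $A$ is triangular modulo $p$ must be excluded.
Katz \cite{K6} proved semicircle laws for closely related one-variable sums of
inert type. Other work on supremum norms concerns prime power moduli \cite{O} and
eigenfunctions that need not be Hecke \cite{KK}, again for $n=1$.

For $n>1$, the results we know of concern matrix coefficients and
equidistribution, not pointwise values; see \cite{Ke,GH3,KORS}. Two special
cases of the supremum problem do follow from existing results. One is a
realization that reduces to $n=1$ over extension fields by self-reducibility
\cite{Ge,GH3}. The other is a split torus with a realization in general
position, where $\Psi$ is a non-degenerate character sum of the kind estimated
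in \cite{AS,K5}.

\subsection{Supremum and value distribution in higher dimension}
We treat all tori, characters and realizations. The statements are in
Section~\ref{sec:results}. For a map $A$ with distinct eigenvalues, and the
realization attached to a rational Lagrangian $L$, they give the following.
\begin{itemize}
\item The largest supremum norm of a Hecke eigenfunction has growth exponent
exactly $\frac12\max_M\dim(L_\C\cap M)$ as $p$ ranges over the primes. Here $M$
runs over the complex $A$-invariant Lagrangians.
\item All but a proportion $O(1/p)$ of a Hecke basis is bounded by
$2^n(1+O(1/p))$ in every realization simultaneously.
\item For generic $A$ and $L$ these eigenfunctions are distributed in absolute
value like $|\Tr|$ on $\SU(2^n)$, and $\|\Psi\|_\infty\to2^n$, whatever the
splitting type of $p$.
\end{itemize}
The proof rests on an estimate of independent interest. Let $q$ be odd. Suppose
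the characters $\theta_1,\dots,\theta_n$ of $\F_q^*$ satisfy no relation
$\prod\theta_i^{m_i}=1$ with $0\ne m\in\{0,\pm1\}^n$. Then \emph{every}
polynomial $f$ of degree at most two satisfies
\begin{equation}\label{eq:sum}
\Big|\sum_{y\in(\F_q^*)^n}\theta_1(y_1)\cdots\theta_n(y_n)\,\psi(f(y))\Big|
\le 2^nq^{n/2}.
\end{equation}

Several ideas are borrowed. Computing with an invariant Lagrangian that is not
rational is the idea of \cite{GH1}. Reading $|\Psi|^2$ off the diagonal of a
projector is the idea of \cite{Ku}. The kernel sheaf of Section~\ref{sec:kernel}
is Deligne's; see \cite{GH2}. Our vanishing theorem is modelled on the
non-resonance theorems for hyperplane arrangements \cite{CDO}, and the fan it
uses comes from the study of torus orbits in flag varieties \cite{GS}. Generic
vanishing on tori \cite{GL,BS} applies to most characters for a given $f$; what
we need is one explicit set of characters that works for all $f$. The fourth
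moment method for monodromy is due to Larsen; see \cite{K4}.

\section{The Hannay--Berry Model}

\subsection{Phase space}
At $\hbar=1/p$ the observables are indexed by the characters of the torus modulo
$p$, which form a symplectic space over $\F_p$. We allow any finite field
$k=\F_q$ of odd characteristic $p$. Let $k_m$ be its extension of degree $m$.
Fix a non-trivial additive character $\psi$ of $k$, extended to $k_m$ by the
trace. The quadratic character of each of these fields is written $\sigma$. Put
\[
V=k^n\times k^n,\qquad
\omega\big((y,\eta),(y',\eta')\big)=\eta\cdot y'-\eta'\cdot y,\qquad G=\Sp(V).
\]
Let $w_i\in G$ be the rotation $(y_i,\eta_i)\mapsto(\eta_i,-y_i)$, let
$w_I=\prod_{i\in I}w_i$, and let $L_0=\{y=0\}$. Every Lagrangian, over any
extension of $k$, is transversal to one of the $2^n$ Lagrangians $w_IL_0$.

\subsection{Quantization}
Let $\cH$ be the space of functions on $k^n$, with the counting inner product.
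The Heisenberg operators are
$\pi(y,\eta)F(x)=\psi(\eta\cdot x-\frac12\eta\cdot y)F(x-y)$. The Weil
representation $\rho$ of $G$ on $\cH$ is unitary and satisfies
$\rho(g)\pi(v)\rho(g)^{-1}=\pi(gv)$. We use its standard formulas
\cite{Ge,GH2}. First,
\[
\rho(\diag(t,t^{-1}))F(x)=\sigma(t_1\cdots t_n)F(t^{-1}x),\qquad t\in(k^*)^n .
\]
Next, put $\gamma=\sum_{u\in k}\psi(u^2/2)$. If
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $b$
invertible, that is, if $gL_0\cap L_0=0$, then $\rho(g)$ has kernel
\begin{equation}\label{eq:kernel}
\gamma^{-n}\sigma(\det b)\,\psi(S_g(x,x')),\qquad
S_g=\tfrac12x\cdot db^{-1}x-x'\cdot b^{-1}x+\tfrac12x'\cdot b^{-1}ax' .
\end{equation}
Finally, $\rho(w_i)$ acts on the $i$-th variable alone, with kernel
$\gamma^{-1}\psi(-x_ix_i')$.

\subsection{Realizations}
Let $L\subset V$ be Lagrangian. The operators $\pi(l)$, $l\in L$, have an
orthonormal joint eigenbasis $(\delta^L_x)_{x\in V/L}$, with eigenvalues
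$\psi(\omega(l,x))$. The \emph{realization} of a unit vector $v\in\cH$ is the
function
\[
\Psi^L(x)=q^{n/2}\langle v,\delta_x^L\rangle,\qquad x\in V/L .
\]
Its absolute value is independent of choices, and $|\Psi^L|^2$ has mean $1$. For
$L=L_0$ this is $q^{n/2}v(x)$.

\section{Universal Supremum Bound}\label{sec:results}

\subsection{Hecke eigenvectors}
Let $\bT$ be a maximal torus of the algebraic group $\Sp_{2n}$ over $k$, and let
$T=\bT(k)$. Its order is a product of factors $q^{d}\pm1$ with $\sum d=n$, so
$(q-1)^n\le|T|\le(q+1)^n$. For a character $\chi$ of $T$, let $\cH_\chi$ be the
$\chi$-eigenspace. A \emph{$\chi$-eigenfunction} is a realization $\Psi^L$ of a
unit vector of $\cH_\chi$.

Let $k_\nu$ be a splitting field of $\bT$. Over $k_\nu$ there are symplectic
\emph{diagonal coordinates} $(y,\eta)$, in which $\bT=\Gm^n$ acts by
$t(y,\eta)=(ty,t^{-1}\eta)$. Let $e_i$ and $e_{-i}$ be the basis vectors along
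$y_i$ and $\eta_i$. Define characters $\theta_i$ of $k_\nu^*$ by
\[
\theta(t)=\prod_i\theta_i(t_i):=\chi(\Nm_{k_\nu/k}t)\,\sigma(t_1\cdots t_n).
\]

\subsection{Resonances}
Let $\cW$ be the set of $\bT$-invariant isotropic subspaces of $V\otimes\bar k$.
Each $W\in\cW$ is spanned by basis vectors. It is encoded by a cocharacter
$m_W\in\{0,\pm1\}^n$, whose $i$-th entry is $\pm1$ if $e_{\pm i}\in W$ and is
$0$ otherwise. So $\cW$ has $3^n$ members, of which $2^n$ are Lagrangian.
Intersections with $L$ are always taken over $\bar k$.

\begin{definition}
A subspace $W\in\cW$ is \emph{resonant} if $\theta\circ m_W=1$. The character
$\chi$ is \emph{regular} if no line is resonant, that is, if all
$\theta_i\ne1$. It is \emph{non-resonant} if no non-zero $W$ is resonant. The
\emph{depth} $r(\chi,L)=r(\theta,L)$ is the largest $r$ for which there are
resonant subspaces $0=W_0\subset W_1\subset\dots\subset W_r$ with
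\[
L\cap W_0\subsetneq L\cap W_1\subsetneq\dots\subsetneq L\cap W_r .
\]
\end{definition}

These notions do not depend on $\nu$ or on the coordinates. Let $r(\chi)$ be the
largest length of a strictly increasing chain of resonant subspaces starting at
$0$. Put
\[
e(L)=\max_{W\in\cW}\dim(L\cap W),\qquad
N(L)=\#\{M\in\cW\text{ Lagrangian}:\ M\cap L=0\}.
\]
Then $r(\chi,L)\le\min(r(\chi),e(L))$ and $1\le N(L)\le2^n$. Moreover $e(L)=0$
if and only if $N(L)=2^n$.

\begin{theorem}[Universal supremum bound]\label{thm:sup}
There is a constant $C_n$, depending only on $n$, such that for all odd $q$ and
all $\bT,\chi,L$, every $\chi$-eigenfunction satisfies
\[
\|\Psi^L\|_\infty\le C_n\,q^{r(\chi,L)/2}.
\]
If $r(\chi,L)=0$, then
\[
\|\Psi^L\|_\infty\le N(L)\sqrt{q^n/|T|}\le 2^n(1-1/q)^{-n/2}.
\]
The second bound holds in particular for all $L$ if $\chi$ is non-resonant, and
for all $\chi$ if $e(L)=0$.
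\end{theorem}

\begin{proposition}[Resonant characters]\label{prop:res}
\leavevmode
\begin{enumerate}
\item All but at most $3^n|T|/(q-1)$ characters of $T$ are non-resonant.
\item Let $\bT$ be split. For every $L$, some Hecke eigenfunction has
$\|\Psi^L\|_\infty\ge q^{e(L)/2}$.
\item Let $\bT$ be split. For every $\chi$ there are $L$ and a
$\chi$-eigenfunction with $\|\Psi^L\|_\infty\ge(2/3)^nq^{r(\chi)/2}$.
\end{enumerate}
\end{proposition}

\subsection{Value distribution}
For $S\subset\{1,\dots,n\}$ let $V_S$ be the span of the $e_{\pm i}$, $i\in S$.
The sets $S$ for which the coordinate projector onto $V_S$ preserves
$L\otimes\bar k$ form a Boolean algebra. We call its atoms the \emph{blocks} of
$L$. The Frobenius permutes the blocks. Let $B_1,\dots,B_s$ represent its
orbits, and let $N_j$ be the number $N(L\cap V_{B_j})$, computed in $V_{B_j}$.
If there is a single block, then $s=1$ and $N_1=N(L)$.

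\begin{theorem}[Value distribution]\label{thm:ST}
Suppose that $p>2^{n+1}+1$, that $\chi$ is regular, and that $r(\chi,L)=0$. Then
$\dim\cH_\chi=1$ once $q$ is large in terms of $n$. For every integer
$\kappa\ge1$, every $\chi$-eigenfunction satisfies
\[
\frac1{q^n}\sum_{x\in V/L}|\Psi^L(x)|^{2\kappa}
=\prod_{j=1}^s\int_{\SU(N_j)}|\Tr g|^{2\kappa}\,dg+O_{n,\kappa}(q^{-1/2}).
\]
Moreover, as $q\to\infty$ with $n$ fixed, uniformly in $\bT,\chi,L$,
\[
\|\Psi^L\|_\infty=N_1\cdots N_s+o(1).
\]
\end{theorem}

\subsection{Back to the torus}
Let $A\in\Sp(2n,\Z)$ have distinct eigenvalues, and let $L\subset\Q^{2n}$ be
Lagrangian. For large $p$ the centralizer of $A$ modulo $p$ is a maximal torus,
and $L$ reduces to a Lagrangian, still written $L$. Let $e$ be the largest
dimension of the intersection of $L_\C$ with a complex $A$-invariant Lagrangian.

\begin{theorem}[Linear maps of the torus]\label{thm:cat}
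The following hold for all sufficiently large primes $p$.
\begin{enumerate}
\item Every Hecke eigenfunction has $\|\Psi^L\|_\infty\le C_np^{e/2}$. For a set
of primes of positive density, one of them has $\|\Psi^L\|_\infty\ge p^{e/2}$.
So the Hecke eigenfunctions are bounded independently of $p$ if and only if
$e=0$. In that case they are bounded by $2^n(1-1/p)^{-n/2}$.
\item In any orthonormal Hecke basis, all but $O_n(p^{n-1})$ vectors are bounded
by $2^n(1-1/p)^{-n/2}$ in the realizations attached to all Lagrangians of
$\F_p^{2n}$.
\item Suppose that the characteristic polynomial of $A$ has the full Galois
group $\{\pm1\}^n\rtimes S_n$. Then $e=0$ for every $L$. Suppose also that $n=1$
or that $A+A^{-1}$ does not preserve $L$. Then, for regular characters, the
distribution of $|\Psi^L|$ tends to that of $|\Tr|$ on $\SU(2^n)$, and
$\|\Psi^L\|_\infty\to2^n$ as $p\to\infty$.
\end{enumerate}
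\end{theorem}

\noindent\textbf{Comments.}
\begin{enumerate}
\item \textbf{The two-dimensional case.} For $n=1$ and $\bT$ inert,
Theorem~\ref{thm:sup} is Kurlberg's bound $2\sqrt{q/(q+1)}$. Our claim of
novelty concerns $n\ge2$.
\item \textbf{Comparison with matrix coefficients.} For matrix coefficients of a
torus acting irreducibly on $V$, self-reducibility lowers the constant $2^n$ to
$2$ \cite{GH3}. By Theorem~\ref{thm:ST}, there is no such improvement for
supremum norms when $e(L)=0$ and $L$ has a single block.
\item \textbf{Scope.} For split tori, Proposition~\ref{prop:res} shows that the
exponent in Theorem~\ref{thm:sup} is optimal after maximizing over either $\chi$
or $L$. We do not claim that it is optimal for each pair $(\chi,L)$.
\end{enumerate}

\section{Geometrization}

\subsection{Tools}
We use $\ell$-adic complexes, with $\ell\ne p$ and a fixed isomorphism
$\overline\Q_\ell\simeq\C$. All functors are derived. The rank one sheaves
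attached to the characters $\psi,\theta,\chi$ are $\sL_\psi,\sL_\theta,\sL_\chi$.
We write $\cF(\varphi)$ for the pull-back of $\cF$ by a map $\varphi$, and $\Eu$
for the Euler characteristic with compact supports. Cohomology is taken over
$\bar k$. Besides the trace formula and the Grothendieck--Ogg--Shafarevich
formula, we use the following results.

\begin{description}
\item[(A) Affine vanishing] \cite[\S4.1]{BBD}. A perverse sheaf on an affine
variety has $H^i_c=0$ for $i<0$. For an affine open embedding $j$, the functors
$j_!$ and $j_*$ preserve perversity. The restriction of a perverse sheaf to a
subvariety defined by $c$ equations lies in perverse degrees $[-c,0]$.
\item[(B) Fourier transform] \cite{KL}, \cite[\S\S1.2--1.3]{La}. On
$\bX\times\A^n$, let $\Phi_i$ be the Fourier transform in the $i$-th variable,
with kernel $\sL_\psi(-y_iz_i)[1]$. It is an equivalence and preserves
perversity. It preserves purity, raising weights by one. It commutes with
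duality, up to inverting $\psi$ and a Tate twist. It commutes with
$\varphi^*$, $\varphi_!$ and $\varphi_*$ for morphisms $\varphi$ of the base
$\bX$.
\item[(C) Weights] \cite{D}. The functors $\varphi^*$ and $\varphi_!$ preserve
complexes of weight $\le0$. At a $k$-point, the Frobenius eigenvalues on $H^i$
of the stalk of such a complex have absolute value at most $q^{i/2}$.
\item[(D) Traces] \cite[1.1.2]{La}. Two simple perverse sheaves with the same
trace functions over all finite extensions are isomorphic.
\item[(E) Betti numbers] \cite[Theorem 12]{K3}. For a polynomial $F$, the total
dimension of $H^*_c(\Gm^a\times\A^b,\sL_\theta\otimes\sL_\psi(F))$ is bounded in
terms of $a+b$ and $\deg F$ only.
\end{description}

\subsection{Gaussian sheaves}
In this subsection and the next we work over $\bar k$, in diagonal coordinates.
Let $E\subset\A^n$ be an affine subspace with direction $\vec E$, and let $f$ be
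a polynomial of degree at most two on $E$. Then
\[
\Lambda=\{(y,\eta):\ y\in E,\ \eta|_{\vec E}=d_yf\}
\]
is an affine Lagrangian. Every affine Lagrangian arises in this way, with $f$
unique up to a constant. The \emph{Gaussian sheaf} $\cG_\Lambda$ is the perverse
sheaf $\sL_\psi(f)[\dim E]$ on $E$, extended by zero to $\A^n$.

Let $L$ be the direction of $\Lambda$. For a line $W\in\cW$, let $L_W$ be the
image of $L\cap W^\perp$ in $W^\perp/W$. It is again Lagrangian.

\begin{lemma}\label{lem:gauss}
\leavevmode
\begin{enumerate}
\item $\Phi_i\cG_\Lambda\simeq\cG_{w_i\Lambda}$.
\item Let $\cG^-=\cG_\Lambda|_{y_n=0}[-1]$, and let $\cG^+=pr_!\cG_\Lambda$,
where $pr$ forgets $y_n$. With $W=\langle e_{\pm n}\rangle$, the complex
$\cG^\pm$ is either zero or of the form $\cG_{\Lambda'}[-\dim(L\cap W)]$, where
$\Lambda'$ has direction $L_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We integrate $\sL_\psi(f-y_iz_i)$ along the fibres of the map on
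$E\times\A^1$ that forgets $y_i$. The non-empty fibres are all points or all
lines. For points there is nothing to integrate. For lines, the coefficient of
$y_i^2$ is constant. If it is non-zero, completing the square replaces the phase
by its critical value. If it is zero, the integral is supported where the
coefficient of $y_i$ vanishes, and there the phase is independent of $y_i$. In
each case we get a shifted Gaussian sheaf. Its Lagrangian is given by the
stationarity relations: $z_i=\eta_i$, and the coordinate dual to $z_i$ equals
$-y_i$. This is $w_i\Lambda$. The shift is zero by perversity.

(2) The function $y_n$ is constant on $E$ exactly when $e_{-n}\in L$. If it is
not constant, then $E\cap\{y_n=0\}$ has dimension $\dim E-1$. If it is constant,
this intersection is $E$ or is empty. The claim for $\cG^-$ follows. The claim
for $\cG^+$ follows from (1), since $\cG^+=(\Phi_n\cG_\Lambda)|_{z_n=0}[-1]$.
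\end{proof}

Suppose that $W$ is a resonant line, and let $\theta'$ be $\theta$ with the
corresponding trivial component removed. Then
\begin{equation}\label{eq:reduce}
r(\theta',L_W)+\dim(L\cap W)\le r(\theta,L).
\end{equation}
Indeed, the preimage $W'$ of a resonant subspace $\overline W'\subset W^\perp/W$
is resonant, and $\dim(L\cap W')=\dim(L_W\cap\overline W')+\dim(L\cap W)$. So
chains lift, and $W$ itself supplies one more step when $W\subset L$.

\subsection{The vanishing theorem}

\begin{theorem}[Vanishing]\label{thm:van}
Let $\Lambda$ be an affine Lagrangian with direction $L$. For every $\theta$,
\[
H^i_c(\Gm^n,\sL_\theta\otimes\cG_\Lambda)=0\qquad\text{unless }\
0\le i\le r(\theta,L).
\]
\end{theorem}

\begin{proof}
Write $\bT=\Gm^n$, $r=r(\theta,L)$ and
$\cF=\sL_\theta\otimes\cG_\Lambda|_{\bT}$. Vanishing for $i<0$ is (A).

\medskip\noindent\textbf{Step 1: Reduction to regular characters.}
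We use induction on $n$, the case $n=0$ being trivial. Suppose that some
$\theta_i$ is trivial, say $\theta_n$. The decomposition $\A^1=\Gm\sqcup\{0\}$
in the last variable gives a distinguished triangle
\[
R\Gamma_c(\Gm^{n-1},\sL_{\theta'}\otimes\cG^-)\to R\Gamma_c(\bT,\cF)\to
R\Gamma_c(\Gm^{n-1},\sL_{\theta'}\otimes\cG^+).
\]
The outer terms lie in degrees $\le r$, by Lemma~\ref{lem:gauss}, induction and
\eqref{eq:reduce}. So we may assume that all $\theta_i\ne1$.

Verdier duality replaces $(\theta,\psi)$ by $(\theta^{-1},\psi^{-1})$ and does
not change $r$. Hence it suffices to prove that $H^i(\bT,\cF)=0$ for $i<-r$.

\medskip\noindent\textbf{Step 2: Compactification.}
To a flag $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_c$ in $\cW$ attach the
cone spanned by $-m_{W_1},\dots,-m_{W_c}$. These cones are the faces of the Weyl
chambers of type $B_n$. They form a complete fan, and the generators of each
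maximal cone are a basis of $\Z^n$. Let $j:\bT\hookrightarrow\bX$ be the
corresponding smooth complete toric variety. The flag corresponds to an orbit
$\iota:\bO\hookrightarrow\bX$ of codimension $c$.

The complex $R\Gamma(\bT,\cF)=R\Gamma_c(\bX,j_*\cF)$ is a successive extension
of the complexes $R\Gamma_c(\bO,\iota^*j_*\cF)$. By (A), each of these lies in
degrees $\ge-c$. So it is enough to show that
\begin{equation}\label{eq:orbit}
R\Gamma_c(\bO,\iota^*j_*\cF)=0
\end{equation}
unless the following two conditions hold, since together they force $c\le r$:
\begin{itemize}
\item[(i)] every $W_h$ is resonant;
\item[(ii)] $L\cap W_h\ne L\cap W_{h-1}$ for $1\le h\le c$.
\end{itemize}

Fix the flag. Let $\bT_0\simeq\Gm^c$ be the subtorus of elements
$\prod_hm_{W_h}(s_h)^{-1}$, so that $\bO=\bT/\bT_0$. Choose a splitting
$\bT=\bT_0\times\bO$. The affine chart of the cone is $\bU=\A^c\times\bO$, and
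the orbit is $\{s_1=\dots=s_c=0\}$.

\medskip\noindent\textbf{Step 3: A polarization adapted to the chart.}
List the vectors $e_{\pm i}$ as $v_1,\dots,v_{2n}$, so that each $W_h$ is
spanned by an initial segment and $v_a$ is paired by $\omega$ with $v_{a^*}$,
where $a^*=2n+1-a$. Let $\lambda_a(t)$ be the eigenvalue of $t^{-1}$ on $v_a$.
Then $\lambda_{a^*}=\lambda_a^{-1}$. Up to a unit on $\bU$, the function
$\lambda_a$ equals $s_hs_{h+1}\cdots s_c$ if $v_a\in W_h\setminus W_{h-1}$, and
equals $1$ if $v_a\in W_c^\perp\setminus W_c$. Therefore:
\begin{itemize}
\item $\lambda_a/\lambda_b$ is regular on $\bU$ whenever $a<b$;
\item either $\lambda_a$ is regular on $\bU$, or $\lambda_a^{-1}$ is regular and
vanishes on $\bO$.
\end{itemize}

Let $F_b=\langle v_1,\dots,v_b\rangle$ and
$J=\{b:\ L\cap F_b\ne L\cap F_{b-1}\}$. Since $F_b^\perp=F_{2n-b}$ and
$L^\perp=L$, we have $\dim(L\cap F_{2n-b})=n-b+\dim(L\cap F_b)$. So $J$ contains
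exactly one index from each pair $\{b,b^*\}$, and
$M=\langle v_b:b\in J\rangle$ is an invariant Lagrangian. In reduced echelon
form, $\Lambda$ consists of the vectors
\[
\sum_{b\in J}z_bv_b+\sum_{a\notin J}\Big(\xi_a+\sum_{b\in J,\ b>a}c_{ab}z_b\Big)v_a
\]
for certain constants $\xi_a$ and $c_{ab}$.

Let $\Phi$ be the composite of the $\Phi_i$ with $e_{-i}\in M$. By
Lemma~\ref{lem:gauss}, $\Phi\cG_\Lambda\simeq\sL_\psi(\phi)[n]$ on $M$, where
\[
\partial\phi/\partial z_{a^*}=\pm\Big(\xi_a+\sum_{b\in J,\ b>a}c_{ab}z_b\Big)
\qquad(a\notin J).
\]
Write $\phi=\phi_1+\phi_2$ as the sum of its linear and quadratic parts. Every
monomial of $\phi_2$ has the form $z_{a^*}z_b$ with $a<b$. The substitution
$z\mapsto tz$, for the action of $\bT$ on $M$, multiplies it by
$\lambda_a/\lambda_b$. Hence $\phi_2(tz)$ is regular on $\bU\times M$. The
linear part is $\phi_1(tz)=\sum_{a\notin J}\pm\xi_a\lambda_a(t)z_{a^*}$.

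\medskip\noindent\textbf{Step 4: Passing to the Fourier side.}
We keep the letters $j,\iota$ for their products with $\A^n$. Define
\[
\cN=\iota^*j_*\big(\sL_\theta(t)\otimes\cG_\Lambda(ty)\big)
\qquad\text{on }\bO\times\A^n .
\]
For $y\in\bT$ the complex in brackets is $\cF(ty)\otimes\sL_{\theta^{-1}}(y)$.
The action map $\bU\times\bT\to\bU$ is smooth, so smooth base change gives
$\cN|_{y=1}\simeq\iota^*j_*\cF$. Thus \eqref{eq:orbit} follows if $pr_!\cN=0$,
where $pr$ is the projection along $\bO$. By (B) this is equivalent to
$pr_!\Phi\cN=0$. The transform $\Phi_i$ turns scaling by $t_i$ into scaling by
$t_i^{-1}$. So (B) also gives
\[
\Phi\cN\simeq\iota^*j_*\big(\sL_\theta(t)\otimes\sL_\psi(\phi(tz))\big)[n]
\qquad\text{on }\bO\times M .
\]

\medskip\noindent\textbf{Step 5: The boundary.}
Suppose first that some $\xi_a\ne0$ has $\lambda_a$ not regular on $\bU$. The
factor $\sL_\psi(\phi_2(tz))$ is lisse on $\bU\times M$, so it can be taken out
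of $j_*$. The full Fourier transform in $z$ of the remaining factor
$\sL_\theta(t)\otimes\sL_\psi(\phi_1(tz))$ is supported on the locus
$\lambda_a^{-1}\zeta_{a^*}=\pm\xi_a$, where $\zeta$ is the variable dual to $z$.
This equation defines a closed subset of $\bU\times M^*$ that misses
$\bO\times M^*$. By (B), $\Phi\cN=0$.

Otherwise $\phi(tz)$ is regular on $\bU\times M$. Its restriction to
$\bO\times M$ is $\phi^0(oz)$, where $\phi^0$ is the sum of the
$\bT_0$-invariant monomials of $\phi$. Then
\[
\Phi\cN\simeq(\iota^*j_*\sL_\theta)(o)\otimes\sL_\psi(\phi^0(oz))[n].
\]
If (i) fails, then $\sL_\theta$ has non-trivial monodromy around some divisor
$s_h=0$, and $\iota^*j_*\sL_\theta=0$.

If (i) holds, then $\sL_\theta$ descends to $\bO$, and $\iota^*j_*\sL_\theta$ is
a successive extension of shifts of the descended sheaf. Suppose that (ii) fails
at $h$. Then no $v_b$ with $b\in J$ lies in $W_h\setminus W_{h-1}$. Choose
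$v_a=e_{\pm i}$ in $W_h\setminus W_{h-1}$. The monomial $z_{a^*}$ is not
$\bT_0$-invariant. A monomial $z_{a^*}z_b$ is $\bT_0$-invariant only if $v_b$
lies in $W_h\setminus W_{h-1}$. So $\phi^0$ does not involve $z_{a^*}$.

Consequently, for each fixed $z$, the action on $\bO$ of the $i$-th coordinate
subgroup $\Gm\subset\bT$ preserves the function $\phi^0(oz)$. The pull-back of
$\sL_\theta$ under this action is $\sL_{\theta_i}\boxtimes\sL_\theta$. Put
$H=H^*_c(\bO,\sL_\theta\otimes\sL_\psi(\phi^0(oz)))$. By base change, the
constant sheaf $H$ on $\Gm$ is isomorphic to $H\otimes\sL_{\theta_i}$. Since
$\theta_i\ne1$, we get $H=0$. Hence $pr_!\Phi\cN=0$, which completes the proof.
\end{proof}

\subsection{Deligne's kernel sheaf}\label{sec:kernel}
We return to the torus $\bT$ over $k$. We need the restriction of Deligne's
sheaf to $\bT$ to be irreducible, so we repeat his construction there.

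\begin{lemma}\label{lem:kernel}
There is a complex $\cK$ on $\bT\times\A^n\times\A^n$, defined over $k$ and pure
of weight $0$, with the following properties. The shift $\cK[2n]$ is perverse
and geometrically simple. Over every $k_m$, the trace of $\cK$ at $(t,x,x')$ is
the kernel of $\rho(t)$ at $(x,x')$.
\end{lemma}

\begin{proof}
The open sets $\bT_I=\{t:\ tL_0\cap w_IL_0=0\}$ cover $\bT$. On a non-empty
$\bT_I$ we write $\rho(t)=\rho(w_I)\rho(g)$ with $g=w_I^{-1}t$, and
\eqref{eq:kernel} applies to $g$. Start from
$\sL_\sigma(\det b)\otimes\sL_\psi(S_g)[n]$. Apply $\Phi_i$ in the variables
$x_i$, $i\in I$. Then twist so that Frobenius is multiplied by
$(-\gamma)^{-n-|I|}$. Call the result $\cK_I$.

By (B) and the Hasse--Davenport relation, $\cK_I$ has all the required
properties over $\bT_I$, and also over every non-empty open subset of $\bT_I$.
By (D), the $\cK_I$ are isomorphic over the intersection of the non-empty
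$\bT_I$. Let $\cK[2n]$ be the middle extension of this common perverse sheaf.
Its restriction over $\bT_I$ is $\cK_I[2n]$, because the latter is simple.
\end{proof}

\section{Hecke Eigenvectors}

After conjugating by an element of $G$, we may assume that $L=L_0$.

\subsection{Good realization}
Choose $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
\Sp_{2n}(k_\nu)$ that conjugates the diagonal torus to $\bT$. Replacing $g$ by
some $gw_I$, we may assume that $b$ is invertible. In the resulting diagonal
coordinates $L$ is the graph $\eta=Qy$ of the symmetric matrix $Q=-b^{-1}a$. Put
\begin{equation}\label{eq:phase}
\xi=b^{-1}x,\qquad f_\xi(y)=\tfrac12y\cdot Qy+\xi\cdot y,\qquad\text{so that}\quad
S_g(x,y)=\tfrac12x\cdot db^{-1}x-f_\xi(y).
\end{equation}
Let $Q_S$ be the principal submatrix indexed by $S$. The empty matrix counts as
invertible. The invariant Lagrangian $\{y_{S^c}=0,\ \eta_S=0\}$ meets $L$ in a
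copy of $\ker Q_S$. Hence
\[
N:=N(L)=\#\{S:\ \det Q_S\ne0\}.
\]

\begin{lemma}\label{lem:euler}
For any symmetric $n\times n$ matrix $Q$, any $\xi$ and any $\theta$,
\[
(-1)^n\Eu(\Gm^n,\sL_\theta\otimes\sL_\psi(f_\xi))
=\sum_{S:\ \xi_S\in\im Q_S}(-1)^{\corank Q_S}.
\]
\end{lemma}

\begin{proof}
Push forward to the $i$-th factor $\Gm$. The Grothendieck--Ogg--Shafarevich
formula shows that the left side does not depend on $\theta_i$. So we may take
$\theta=1$. By inclusion and exclusion, the left side is then
$\sum_S(-1)^{|S|}\Eu(\A^S,\sL_\psi(f_\xi))$. Diagonalizing $Q_S$, we find that
$\Eu(\A^S,\sL_\psi(f_\xi))$ equals $(-1)^{\rank Q_S}$ if $\xi_S\in\im Q_S$, and
equals $0$ otherwise.
\end{proof}

\subsection{Hecke eigensheaf}
Over $k_\nu$, let $pr:\Gm^n\times\A^n\to\A^n$ be the map $(y,\xi)\mapsto\xi$,
and put
\[
\cS=pr_!\big(\sL_\theta(y)\otimes\sL_\psi(f_\xi(y))\big)[n](n/2).
\]
Define $\cS'$ in the same way from $\theta^{-1}$ and $\psi^{-1}$.

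\begin{proposition}\label{prop:S}
Suppose that $r(\chi,L)=0$. Then $\cS$ is a sheaf in degree $0$, of generic rank
$N$, and all its stalks have dimension at most $N$. The same holds for $\cS'$.
If $\chi$ is also regular, then on a dense open set $\cS$ is lisse,
geometrically irreducible and pure of weight $0$, with dual $\cS'$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:van}, all stalks lie in degree $0$. For generic $\xi$ only
the invertible $Q_S$ contribute in Lemma~\ref{lem:euler}, so the generic rank is
$N$.

Let $j:\Gm^n\hookrightarrow\A^n$. Up to a twist and the sign of $\xi$, the
complex $\cS[n]$ is the Fourier transform of
$j_!\sL_\theta[n]\otimes\sL_\psi(f_0)$. So it is perverse. For a proper closed
subvariety $\iota:\mathbf Z\hookrightarrow\A^n$, the complex $\iota^!\cS$
therefore lies in degrees $\ge n-\dim\mathbf Z>0$. Thus $\cS$ has no sections
supported on $\mathbf Z$. It follows that $\cS$ embeds in the underived direct
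image of its restriction to a dense open set where it is lisse. As $\A^n$ is
normal, the stalks of that direct image have dimension at most $N$.

If all $\theta_i\ne1$, then $j_!\sL_\theta=j_*\sL_\theta$. So
$j_!\sL_\theta[n]$ is geometrically simple and pure, and the last claim follows
from (B).
\end{proof}

Every symmetric matrix $Q$ occurs here. So Proposition~\ref{prop:S} and (C),
applied to a split torus, prove \eqref{eq:sum}.

\subsection{The probability sheaf}
The sheaf $\cS$ is given only over $k_\nu$. We now define an object over $k$.
For $x\in k^n$ put
\[
P(x)=\sum_{t\in T}\chi^{-1}(t)\,\rho(t)(x,x).
\]
This is $|T|$ times a diagonal entry of the orthogonal projector onto
$\cH_\chi$. Hence
\begin{equation}\label{eq:P}
P(x)\ge0,\qquad \sum_xP(x)=|T|\dim\cH_\chi,\qquad
|\Psi^L(x)|^2\le\frac{q^n}{|T|}\,P(x),
\end{equation}
with equality in the last formula if $\dim\cH_\chi=1$. The function $P$ is the
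trace function of
\[
\cP=pr_!\big(\sL_{\chi^{-1}}(t)\otimes\cK(t,x,x)\big),\qquad
pr:\bT\times\A^n\to\A^n .
\]
This complex is defined over $k$ and has weight $\le0$. Over $k_m$, its trace
function is the function $P$ for the character $\chi\circ\Nm_{k_m/k}$. So it is
non-negative over every $k_m$.

\begin{proposition}\label{prop:P}
Let $r=r(\chi,L)$.
\begin{enumerate}
\item Every stalk of $\cP$ lies in degrees $[0,2r]$, and its total dimension is
bounded in terms of $n$.
\item If $r=0$, every stalk has dimension at most $N^2$.
\item If $\chi$ is regular, then $\cP\simeq\cS\otimes\cS'$ over $k_\nu$, where
$\xi=b^{-1}x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work over $k_\nu$, and use $g$ to identify $\bT$ with $\Gm^n$. Over an extension
with $\qq$ elements, the operator $\rho(g)\rho(\diag(t,t^{-1}))\rho(g)^{-1}$ has
kernel
\[
\qq^{-n}\sigma(t_1\cdots t_n)\sum_y\psi\big(S_g(x,ty)-S_g(x',y)\big).
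\]
This is the trace function of
\[
\cK'=pr_!\big(\sL_\sigma(t_1\cdots t_n)\otimes
\sL_\psi(S_g(x,ty)-S_g(x',y))\big)[2n](n),
\]
where $pr$ forgets $y\in\A^n$. Up to a Tate twist, $\cK'[2n]$ is obtained from
the geometrically simple perverse sheaf $\sL_\sigma(t_1\cdots t_n)[2n]$ on the
smooth closed subvariety $\{(t,ty,y)\}$ by three kinds of operation: tensoring
with lisse sheaves of rank one, Fourier transforms, and linear changes of
variables. So it is perverse and geometrically simple. By (D), $\cK\simeq\cK'$
over $k_\nu$. Using \eqref{eq:phase} we obtain
\begin{equation}\label{eq:Psplit}
\cP\simeq pr_!\big(\sL_{\theta^{-1}}(t)\otimes
\sL_\psi(f_\xi(y)-f_\xi(ty))\big)[2n](n),
\end{equation}
where now $pr$ forgets $(t,y)\in\Gm^n\times\A^n$. By (A) the stalks lie in
degrees $\ge0$. By (E) their total dimension is bounded in terms of $n$.

Fix $\xi$, and stratify $\Gm^n\times\A^n$ by the set $S=\{i:y_i\ne0\}$. On a
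stratum, use $t_iy_i$ as a variable in place of $t_i$ for $i\in S$. Before the
shift by $2n$, the contribution of the stratum is
\[
R\Gamma_c(\Gm^{S^c},\sL_{\theta^{-1}})\otimes C_S\otimes C'_S,\qquad
C_S=R\Gamma_c(\Gm^S,\sL_\theta\otimes\sL_\psi(f_\xi|_{\A^S})),
\]
where $C_S'$ is defined from $\theta^{-1}$ and $\psi^{-1}$. The first factor
vanishes unless $\theta_i=1$ for all $i\notin S$. So for regular $\chi$ only the
open stratum contributes to \eqref{eq:Psplit}. This proves (3).

If a stratum contributes, then the graph of $Q_S$ is obtained from $L$ by
successive reductions along the resonant lines $\langle e_{-i}\rangle$,
$i\notin S$. By \eqref{eq:reduce} and Theorem~\ref{thm:van}, $C_S$ and $C_S'$
lie in degrees $\le|S|+r$. The first factor lies in degrees $\le2(n-|S|)$. The
total is at most $2n+2r$, which proves (1).

If $r=0$, the dimension of a stalk equals its Euler characteristic. The first
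factor has Euler characteristic zero when $S^c\ne\emptyset$. Hence
$\dim\cP_x=\dim\cS_\xi\cdot\dim\cS'_\xi\le N^2$, which proves (2).
\end{proof}

\section{Proof of the Supremum Bound}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
The degrees and dimensions in Proposition~\ref{prop:P} are geometric invariants,
and $\cP$ has weight $\le0$ over $k$. By (C), $P(x)=O_n(q^{r(\chi,L)})$ for all
$x\in k^n$, and $P(x)\le N(L)^2$ if $r(\chi,L)=0$. Now apply \eqref{eq:P} and
the inequality $|T|\ge(q-1)^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
(1) Resonance of a given $W\ne0$ prescribes $\chi$ on the subgroup
$\Nm(m_W(k_\nu^*))$ of $T$. Take $i$ in the support of $m_W$. The $i$-th
coordinate of $\Nm(m_W(u))$ is $u^R$, where $R=\sum_{h<\nu}\epsilon_hq^h$ with
$\epsilon_h\in\{0,\pm1\}$ and $\epsilon_0\ne0$. So $0<|R|\le(q^\nu-1)/(q-1)$,
and the subgroup has at least $q-1$ elements. Thus $W$ is resonant for at most
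$|T|/(q-1)$ characters. There are fewer than $3^n$ choices of $W$.

(2) Choose a Lagrangian $M\in\cW$ with $\dim(L\cap M)=e(L)$. It is rational, and
$\delta_0^M$ is a Hecke eigenvector. The projector onto $\delta_0^M$ is
$q^{-n}\sum_{v\in M}\pi(v)$, and similarly for $L$. The trace of the product of
the two projectors is $|\langle\delta_0^M,\delta_0^L\rangle|^2=q^{e(L)-n}$.

(3) Let $r=r(\chi)$ and take a resonant chain of length $r$. Choose diagonal
coordinates in which $W_h/W_{h-1}$ is spanned by the $e_i$ with $i$ in a set
$I_h\subset\{1,\dots,n\}$. Then $\prod_{i\in I_h}\theta_i=1$ for each $h$. In
these coordinates, the function $(q-1)^{-n/2}\theta^{-1}(y)$, extended by zero
from $(k^*)^n$, is a unit vector of $\cH_\chi$.

Let $E\subset k^n$ be the affine subspace on which $y$ is constant on each
$I_h$ and equals $1$ in all other coordinates. The vector $q^{-r/2}1_E$ is one
of the $\delta_x^L$ for $L=\vec E\times\vec E^\perp$. At this $x$,
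\[
|\Psi^L(x)|=q^{n/2}(q-1)^{-n/2}q^{-r/2}(q-1)^r\ge(2/3)^nq^{r/2}.\qedhere
\]
\end{proof}

\section{Proof of the Value Distribution Theorem}

Throughout this section $p>2^{n+1}+1$, the character $\chi$ is regular, and
$r(\chi,L)=0$. In particular $p\ge7$ and $p>2N+1$. Until
Section~\ref{sec:end} we also assume that $L$ has a single block and that
$N\ge2$. So $Q$ has no non-trivial decomposition into diagonal blocks, and no
zero row.

By Propositions~\ref{prop:S} and~\ref{prop:P}, there is a dense open set
$\bU\subset\A^n$, defined over $k$, on which $\cP$ is lisse and pure of weight
$0$, and on which $\cP\simeq\End(\cS)$ over $k_\nu$. The geometric monodromy
group of $\cP|_\bU$ is thus a subgroup $\Gamma\subset\PGL_N$, acting on
$\C\oplus\mathfrak{sl}_N$. This representation is semisimple, by purity.

\subsection{A sheaf of rank two}
Let $\alpha,\beta$ be non-trivial multiplicative characters, extended by zero,
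and put
\[
A_{\alpha,\beta}(\mu)=\sum_u\alpha(u+1)\beta(u-1)\psi(u\mu).
\]
Up to sign, this is the trace function of the Fourier transform $\cA$ of a tame
rank one sheaf whose finite singularities are $\pm1$. By stationary phase
\cite[\S\S7.3--7.4]{K1}, the sheaf $\cA$ is lisse of rank two on $\Gm$,
geometrically irreducible and pure of weight one. Its inertia representation at
$\infty$ is the sum of $\sL_\psi(\mu)$ and $\sL_\psi(-\mu)$, each twisted by a
tame character.

\begin{lemma}\label{lem:A}
The geometric monodromy group of $\cA$ contains $\SL_2$. So does that of its
pull-back by any non-constant map from a smooth connected variety.
\end{lemma}

\begin{proof}
The projective image is irreducible and contains an element of order $p\ge7$. So
it is not $A_4$, $S_4$ or $A_5$. If it is not $\PGL_2$, it therefore normalizes
a torus. Then $\cA$ is isomorphic to its twist by a character of order two of
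the geometric fundamental group of $\Gm$. The only such character is
$\sL_\sigma$, which is tame and non-trivial at $\infty$. This is impossible,
because the two characters of $\cA$ at $\infty$ differ on wild inertia. A
dominant pull-back replaces the group by a subgroup of finite index.
\end{proof}

\subsection{The fourth moment}

\begin{lemma}\label{lem:M4}
The group $\Gamma$ acts irreducibly on $\mathfrak{sl}_N$.
\end{lemma}

\begin{proof}
Work over extensions of $k_\nu$ with $\qq\to\infty$ elements. We show that
\begin{equation}\label{eq:M4}
\qq^{-n}\sum_xP(x)^2\longrightarrow2 .
\end{equation}
Up to $o(1)$, the left side is the trace of Frobenius on the geometric
coinvariants of $\cP^{\otimes2}|_\bU$. The eigenvalues there have absolute value
one, so the upper limit of the absolute value of this trace is the dimension.
Hence \eqref{eq:M4} gives $\dim\End_\Gamma(\C\oplus\mathfrak{sl}_N)=2$, which is
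the lemma.

We have $P=\qq^{-n}|\sum_y\theta(y)\psi(f_\xi(y))|^2$. Expand the square, with
$y=u+w/2$ and $y'=u-w/2$. Then $f_\xi(y)-f_\xi(y')=u\cdot Qw+\xi\cdot w$. By
Plancherel's formula in $\xi$,
\begin{equation}\label{eq:planch}
\qq^{-n}\sum_xP(x)^2=\qq^{-2n}\sum_{(w,\eta)\in L}\ \prod_i|J_i(w_i,\eta_i)|^2,
\end{equation}
where $J_i(w,\eta)=\sum_u\theta_i(u+\frac w2)\theta_i^{-1}(u-\frac w2)\psi(u\eta)$.
This sum equals $\qq-1$ at the origin, and $-1$ if exactly one argument is zero.
Otherwise it equals $A_{\theta_i,\theta_i^{-1}}(w\eta/2)$, which has absolute
value at most $2\sqrt\qq$.

Sort the terms of \eqref{eq:planch} by the set $S=\{i:(w_i,\eta_i)\ne0\}$. The
empty set contributes $1+o(1)$. A proper non-empty $S$ contributes
$O(\qq^{\dim(L\cap V_S)-|S|})$. If the exponent were zero, then $L\cap V_S$
would be Lagrangian in $V_S$, and $L$ would equal
$(L\cap V_S)\oplus(L\cap V_{S^c})$. As there is only one block, these
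contributions are $o(1)$.

It remains to treat the full set $S$. The polynomials
$\mu_i(w)=w_i(Qw)_i/2$ are non-zero, so the terms where one of them vanishes
contribute $O(1/\qq)$. The other terms give the normalized mean square of the
trace function of $\bigotimes_i\mu_i^*\cA_i$ on the open set
$\prod\mu_i\ne0$, where $\cA_i$ is the sheaf for $(\theta_i,\theta_i^{-1})$. This
tends to $1$ if the tensor product is geometrically irreducible.

We use Lemma~\ref{lem:A} and the Goursat--Kolchin--Ribet criterion
\cite[1.8.2]{K1}. If no two of the $\mu_i^*\cA_i$ are geometrically isomorphic
up to a rank one twist, then their joint monodromy group contains $\SL_2^n$, and
the tensor product is irreducible. Suppose instead that the factors $i\ne j$ are
so isomorphic. Restrict to a line $u\mapsto uw$ with $\prod_h\mu_h(w)\ne0$. The
non-trivial characters of wild inertia at $\infty$ on $\End(\mu_i^*\cA_i)$ are
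$\sL_\psi(\pm2\mu_i(w)u^2)$. Hence $\mu_i(w)=\pm\mu_j(w)$ for all such $w$, and
so $\mu_i=\pm\mu_j$ as polynomials. Unique factorization and the symmetry of $Q$
give $(Qw)_i=cw_j$ and $(Qw)_j=cw_i$ for some $c\ne0$. So $\{i,j\}$ is a block.

This proves \eqref{eq:M4} except when $n=2$ and
$f_\xi=cy_1y_2+\xi\cdot y$. In that case the sum over $y_2$ is a Gauss sum. For
$\xi_1\xi_2\ne0$, the substitution $y_1=\xi_2(u-1)/2c$ then gives
\[
P=\qq^{-1}\big|A_{\theta_2^{-1},\theta_1}(\xi_1\xi_2/2c)\big|^2 .
\]
Since $P$ is bounded everywhere, \eqref{eq:M4} follows from Lemma~\ref{lem:A}
and the identity $\int_{\SU(2)}|\Tr|^4=2$.
\end{proof}

\subsection{Geometric monodromy}

\begin{lemma}\label{lem:geom}
We have $\Gamma=\PGL_N$.
\end{lemma}

\begin{proof}
We first show that $\Gamma$ contains an element of order $p$. Choose $\xi$
generic, in the following sense. The sheaf $\cS$ is lisse near $\xi$. Whenever
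$Q_S$ is singular, $\xi_S\notin\im Q_S$. Whenever $Q_S$ is invertible and
$S\ne\emptyset$, the number $c_S=\xi_S\cdot Q_S^{-1}\xi_S$ is non-zero. Put
$c_\emptyset=0$.

For $c\in\bar k$, consider the sheaf $\cF_c=\cS(u\xi)\otimes\sL_\psi(cu^2/2)$ on
$\Gm$. Its Euler characteristic is given by Lemma~\ref{lem:euler}, applied with
zero linear term to the matrix
$\left(\begin{smallmatrix}Q&\xi\\ \xi^{\mathsf t}&c\end{smallmatrix}\right)$.
Consider the principal submatrix obtained by bordering $Q_S$. If $Q_S$ is
singular, it has rank $\rank Q_S+2$ for all $c$. If $Q_S$ is invertible, it has
corank $1$ for $c=c_S$ and corank $0$ otherwise. So
\[
\Eu(\Gm,\cF_c)=\text{constant}+2\,\#\{S:\ \det Q_S\ne0,\ c_S=c\}.
\]
In the Grothendieck--Ogg--Shafarevich formula, only the Swan conductor at
$\infty$ depends on $c$. Since $N\ge2$, this conductor drops below its generic
value at two distinct values of $c$ at least.

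Suppose that wild inertia at $\infty$ acted on $\cF_0$ by scalars. Then each
$\cF_c$ would have a single break. For $c\ne c'$, the sheaves $\cF_c$ and
$\cF_{c'}$ differ by a character of break $2$. So the break would either be
constant, or be equal to $2$ with at most one exception. Both are impossible.
Hence wild inertia has a non-trivial image in $\Gamma$, and this image is a
finite $p$-group.

By Lemma~\ref{lem:M4}, the Lie algebra of $\Gamma$ is $0$ or $\mathfrak{sl}_N$.
Suppose that $\Gamma$ is finite, and consider its preimage in $\SL_N$. Feit and
Thompson \cite{FT} proved that a finite subgroup of $\mathrm{GL}_N(\C)$ has a
normal abelian Sylow $p$-subgroup when $p>2N+1$. Here that subgroup is not
scalar. Its invariants in $\mathfrak{sl}_N$ therefore form a non-zero proper
$\Gamma$-stable subspace. This contradicts Lemma~\ref{lem:M4}.
\end{proof}

\subsection{Positivity and arithmetic monodromy}
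Over $k$ itself, the Frobenius might act on $\cP$ through scalars or through an
outer automorphism of $\PGL_N$. The non-negativity of $P$ excludes both.

\begin{lemma}\label{lem:arith}
The arithmetic monodromy group of $\cP|_\bU$ over $k$ is $\PGL_N$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the image of an element of degree one of the fundamental group.
It normalizes $\PGL_N$. Also $\varphi^\nu\in\PGL_N$, because
$\cP\simeq\End(\cS)$ over $k_\nu$. By Schur's lemma, after multiplying $\varphi$
by an element of $\PGL_N$, we may write $\varphi=\alpha\oplus\beta\tau$ on
$\C\oplus\mathfrak{sl}_N$. Here $\alpha,\beta$ are roots of unity, and either
$\tau=1$, or $N\ge3$ and $\tau(X)=-X^{\mathsf t}$.

We apply Deligne's equidistribution theorem in its form for cosets
\cite[\S9.7]{KS}. As $m\to\infty$ with $m\equiv1\pmod\nu$, the traces of $\cP$
at the points of $\bU(k_m)$ become distributed like the trace of a Haar-random
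element of $\mathrm{PU}(N)\varphi$. So the trace is real and non-negative on
this whole coset. Its mean is $\alpha$, and hence $\alpha=1$.

Suppose that $\tau\ne1$. For a unitary matrix $g$, the trace of $g\varphi$ is
$1+\beta(1-\Tr(g\bar g))$. Taking $g=1$ forces $\beta=-1$, since $N\ge3$. The
trace is then $\Tr(g\bar g)$. Let $g$ be block diagonal with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, together with one
entry $1$ if $N$ is odd. Then $\Tr(g\bar g)\le2-N<0$, a contradiction.

So $\tau=1$. Now $\Tr\varphi=1+\beta(N^2-1)\ge0$ forces $\beta=1$.
\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:ST}]
Suppose first that there is one block and $N\ge2$. The sheaf
$\cP^{\otimes\kappa}$ on $\A^n$ has weight $\le0$. The group
$H^{2n}_c(\A^n,\cP^{\otimes\kappa})$ is the space of $\PGL_N$-coinvariants of
$(\C\oplus\mathfrak{sl}_N)^{\otimes\kappa}$, twisted by $(-n)$. By
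Lemma~\ref{lem:arith}, Frobenius acts on it by the scalar $q^n$. The other
groups have weight at most $2n-1$. By \eqref{eq:Psplit}, the K\"unneth formula
and (E), their total dimension is $O_{n,\kappa}(1)$. Therefore
\begin{equation}\label{eq:mom}
q^{-n}\sum_{x\in k^n}P(x)^\kappa
=\int_{\SU(N)}|\Tr g|^{2\kappa}\,dg+O_{n,\kappa}(q^{-1/2}).
\end{equation}
If there is one block and $N=1$, then all principal minors of $Q$ of sizes one
and two vanish. So $Q=0$ and $n=1$, the line $L$ is invariant, and $\bT$ is
split. Then $P(x)=1$ for $x\ne0$ and $P(0)=0$, and \eqref{eq:mom} holds again.

Now let $L$ be arbitrary. The projectors onto the spaces $V_B$, for $B$ a block,
span an algebra stable under Frobenius. It descends to an algebra
$K=K_1\times\dots\times K_s\subset\End(V)$, where $K_j$ is the field of
definition of $B_j$. The elements of $K$ are self-adjoint, commute with $\bT$
and preserve $L$. So $V=\bigoplus V_j$, where $V_j$ is a symplectic space over
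$K_j$ and $\omega=\sum\Tr_{K_j/k}\omega_j$. Likewise $L=\bigoplus L_j$, and
$\bT$ is the product of the restrictions of scalars of maximal tori
$\bT_j\subset\Sp(V_j)$.

By self-reducibility \cite{Ge,GH3}, the restriction of $\rho$ to
$\prod\Sp(V_j)$ is the tensor product of the Weil representations for the
characters $\psi\circ\Tr_{K_j/k}$. Hence $P(x)=\prod P_j(x_j)$. Over $\bar k$,
the data of the $j$-th factor are $L\cap V_{B_j}$ and $(\theta_i)_{i\in B_j}$.
So that factor is regular, has depth zero and has one block. Thus
\eqref{eq:mom} applies to each $P_j$, and $P_j\le N_j^2$. The moments of $P$ are
the products of those of the $P_j$.

Taking $\kappa=1$ and using \eqref{eq:P}, we get $\dim\cH_\chi=1+O_n(q^{-1/2})$.
So for large $q$ we have $\dim\cH_\chi=1$ and $|\Psi^L|^2=(q^n/|T|)P$. The
moment formula follows. For the remaining $q$ it holds because both sides are
bounded, by Theorem~\ref{thm:sup}.

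Finally, $\|\Psi^L\|_\infty\le N_1\cdots N_s\,(1+O_n(1/q))$. For fixed $n$ there
are finitely many tuples $(N_j)$. For each of them, convergence of the moments
gives weak convergence of the distribution of $|\Psi^L|$ to that of
$\prod|\Tr g_j|$. The support of the limit contains $N_1\cdots N_s$, which gives
the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
Diagonalize $A$ over the splitting field $F$ of its characteristic polynomial.
The numbers $\dim(L\cap W)$ and the blocks of $L$ are determined by the
vanishing of finitely many elements of $F$. So they are unchanged by reduction
at all large primes. The primes that split completely in $F$ have positive
density, and for them the Hecke torus is split. Now (1) follows from
Theorem~\ref{thm:sup} and Proposition~\ref{prop:res}(2).

By Proposition~\ref{prop:res}(1), there are $p^n+O_n(p^{n-1})$ non-resonant
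characters. By Theorem~\ref{thm:ST}, each occurs in $\cH$ when $p$ is large. So
(2) follows from Theorem~\ref{thm:sup}.

In (3), the Galois group permutes the $2^n$ invariant Lagrangians transitively.
The rational subspace $L$ is transversal to one of them, hence to all. So $e=0$
and $N(L)=2^n$. The partition into blocks is stable under $S_n$, so it has one
block or consists of singletons. In the second case $A+A^{-1}$, which is scalar
on each $V_{\{i\}}$, preserves $L$. Under our hypothesis there is therefore one
block, and Theorem~\ref{thm:ST} applies with $s=1$ and $N_1=2^n$.
\end{proof}

\end{document}
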